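\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sm}{\mathfrak s}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Critical radius of random embeddings]{The critical radius of random embeddings by spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Adler asked how fast the critical radius decays when $S^d$ is mapped into $\R^k$ by $k$ independent Gaussian spherical harmonics of degree $n\to\infty$. We show that for fixed $k>2d$ it has order $n^{-2d/(k-2d)}$, with an explicit Weibull limit law. We also find its asymptotics for every rate of growth of $k$. There are two transitions. At an explicit multiple of $\sqrt{\log n}$, curvature replaces near self-intersection as the mechanism that determines the critical radius. At $k\asymp\log n$ the decay stops, and the positive limit is given by a variational formula. The results are universal, and hold also for band-limited random waves on every closed Riemannian manifold.
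\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$. A suitably normalized orthogonal basis of the spherical harmonics of degree $n$ on $S^d$ defines a map $i_n$ into a unit sphere of dimension of order $n^{d-1}$, with
\[
\langle i_n(x),i_n(y)\rangle=P_{n,d}(\langle x,y\rangle).
\]
Here $P_{n,d}$ is the Legendre polynomial with $P_{n,d}(1)=1$. The \emph{critical radius}, or \emph{reach}, of a closed set is the largest $r$ such that every point at distance less than $r$ from the set has a unique nearest point in it. Feng and Adler \cite{FA} proved that the critical radius of $i_n(S^d)$ stays bounded away from zero, and deduced exact formulae for suprema of random harmonics. This was extended to spherical polynomials in \cite{FXA}, and to general manifolds in \cite{FYA}.

These maps use far more coordinates than an embedding needs. Let $f$ be the centered Gaussian field with covariance $P_{n,d}(\langle x,y\rangle)$, let $f_1,\dots,f_k$ be independent copies of it, and put
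\begin{equation}\label{F}
F=k^{-1/2}(f_1,\dots,f_k).
\end{equation}
Let $M=S^d$ for odd $n$ and $M=\R P^d$ for even $n$. If $k>2d$, then $F$ almost surely embeds $M$ in $\R^k$. We write $r_{n,k}$ for the critical radius of $F(M)$.

For a fixed field and $k\to\infty$, the limiting critical radius of a (self-normalized) Gaussian embedding was found by Adler, Krishnan, Taylor and Weinberger \cite{AKTW}. The opposite problem, with $k$ fixed and $n\to\infty$, is posed in \cite[Section 7]{FA}. We solve it, and treat all the regimes in between as well.

\subsection{The limit law}
The field $f$ induces on $M$ the metric $\E(df\otimes df)$, which is $n(n+d-1)/d$ times the round one. Let $V\asymp n^d$ be the volume of $M$ in this metric. Put $\varkappa=1/2$ for odd $n$, when the image is centrally symmetric, and $\varkappa=1$ for even $n$. In the induced metric the covariance at distance $t$ tends to
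\begin{equation}\label{rho}
\rho(t)=\Gamma(d/2)\,(2/u)^{d/2-1}J_{d/2-1}(u),\qquad u=\sqrt d\,t .
\end{equation}
Put $r_0=\rho^{(4)}(0)^{-1/2}$, which here equals $\sqrt{(d+2)/(3d)}$, and
\[
m=k-2d,\qquad p=\frac{m+1}2,\qquad c_*=\frac{r_0}{\sqrt e}\Big(\frac23\Big)^{3/2}.
\]
Let $\omega_q$ be the volume of the unit ball of $\R^q$ and $s_{d-1}$ the area of $S^{d-1}$. With $j_q=(2/k)^{q/2}\,\Gamma(\frac{k+1}2)/\Gamma(\frac{k-q+1}2)$, define
\begin{align*}
A_k&=\tfrac12\,j_{2d}\,2^m\omega_m\Big(\frac k{4\pi}\Big)^{k/2},\\
B_k&=\frac{s_{d-1}\,j_{2d-1}}{2\cdot3^{(d-1)/2}\,r_0^{\,d+p}}\Big(\frac2k\Big)^{p/2}
\frac{\Gamma(\frac{k-d+2+p}2)}{\Gamma(\frac{k-d+2}2)}\;\omega_{m+1}\Big(\frac k{2\pi}\Big)^{k/2}.
\end{align*}
By Stirling's formula,
\begin{equation}\label{stirling}
A_k^{1/m}\to\sqrt{2e},\qquad B_k^{1/p}\to1/c_*\qquad(k\to\infty).
\end{equation}

\begin{theorem}\label{law}
Let $k=k_n>2d$ satisfy $k=o(\log V/\log\log V)$, and put
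\[
\Lambda(r)=\varkappa A_kV^2r^m+\varkappa B_kVr^p .
\]
Then
\[
\sup_{r>0}\big|\P\{r_{n,k}>r\}-e^{-\Lambda(r)}\big|\longrightarrow0\qquad(n\to\infty).
\]
\end{theorem}

The first term of $\Lambda$ counts places where two distant parts of $M$ nearly meet. The second counts places where $dF$ is nearly singular, so that the curvature is large. Their competition changes outcome at
\[
k_*=2\Big(\frac{\log V}{\log(27/(16r_0^2))}\Big)^{1/2}.
\]

\begin{corollary}\label{cor}
Let $\epsilon>0$. If $2d<k\le(1-\epsilon)k_*$, and in particular if $k$ is fixed, then $\varkappa A_kV^2r_{n,k}^m$ converges in law to a standard exponential variable. If $(1+\epsilon)k_*\le k=o(\log V/\log\log V)$, the same holds for $\varkappa B_kVr_{n,k}^p$.
\end{corollary}

For example, for $d=2$, $k=5$ and odd $n$,
\[
\P\{n^4r_{n,5}>s\}\longrightarrow e^{-s\sqrt{5/\pi}}.
\]

\subsection{Larger target dimensions}
Let $\psi(z)=ze^{(1-z^2)/2}$, and define nonnegative functions by
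\[
\nu_\pm^2=2\mp2\rho,\qquad\sigma_\pm^2=\nu_\pm^2-(\rho')^2,\qquad\theta_\pm=\sigma_\pm/\nu_\pm .
\]
Their argument ranges over $t>0$ for the sign $+$, and over $t\ge0$ for the sign $-$. For $\beta\ge0$ put
\begin{align*}
R^{\rm far}(\beta)&=\min\{z/\sqrt2:\ \psi(z)\ge e^{-2\beta}\},\\
R^{\rm curv}(\beta)&=\min\{r_0z_1^2/z_2:\ \psi(z_1)\psi(z_2)\ge e^{-\beta}\},\\
R^{\pm}(\beta)&=\inf\{\sigma_\pm(t)z/2:\ \theta_\pm(t)\psi(z)\ge e^{-\beta}\},
\end{align*}
where $z,z_1,z_2>0$. Let $R(\beta)>0$ be the least of these numbers, omitting $R^-$ when $\varkappa=1$.

\begin{theorem}\label{large}
Let $n\to\infty$ with $\varkappa$ fixed.
\begin{enumerate}
\item[(i)] If $k/\sqrt{\log V}\to\infty$ and $k/\log V\to0$, then $V^{2/k}r_{n,k}\to c_*$ in probability.
\item[(ii)] If $(\log V)/k\to\beta\in[0,\infty)$, then $r_{n,k}\to R(\beta)$ in probability.
\end{enumerate}
\end{theorem}

Every sequence $k_n>2d$ has a subsequence covered by one of the two theorems. Hence $r_{n,k}$ is bounded away from zero in probability if and only if $\liminf k/\log n>0$. In particular, the phenomenon found in \cite{FA} occurs already with $\epsilon\log n$ harmonics, for any $\epsilon>0$.

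\subsection{Other manifolds}
Let $M$ be a closed connected Riemannian manifold of dimension $d$, and let $K_n$ be the kernel of the projection onto Laplace eigenvalues at most $n^2$. The band-limited random wave is the centered Gaussian field with covariance $K_n(x,y)/\sqrt{K_n(x,x)K_n(y,y)}$. Define $F$ and $V$ from it as before.

\begin{theorem}\label{univ}
Theorems \ref{law} and \ref{large} and Corollary \ref{cor} hold for every sequence of fields that is admissible in the sense of Section \ref{adm}. In particular, they hold for band-limited random waves on $M$, with $\varkappa=1$ and with $d$ replaced by $d+2$ in \eqref{rho}.
\end{theorem}

For fixed $k$, therefore, the manifold and the field enter the limit law only through $d$, $V$ and $\varkappa$.

The map $F$ is a Gaussian linear image of a deterministic embedding. Baraniuk and Wakin \cite{BW} showed that logarithmically many random projections nearly preserve distances on a submanifold, and Eftekhari and Wakin \cite{EW} bounded from below the reach of a linear bi-Lipschitz image. Those results do not give asymptotics or limit laws for the reach. In Theorem \ref{law}, the idea of locating small minima by linearization and showing that they form a Poisson process follows work on the minimum modulus of random polynomials by Yakir and Zeitouni \cite{YZ}, and by Cook and Nguyen \cite{CN}.

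\subsection{A roadmap}
Section \ref{sh} isolates the properties of spherical harmonics that we use. From then on we work with an arbitrary admissible sequence, so Theorem \ref{univ} is proved along with the other results. Section \ref{cr} describes the critical radius and gives first moment bounds. Sections \ref{pf1} and \ref{pf2} prove Theorems \ref{law} and \ref{large}, and Section \ref{end} says what remains open.

\section{Spherical harmonics and admissible fields}\label{sh}

\subsection{Admissible sequences}\label{adm}
Consider closed $d$-manifolds $M=M_n$ carrying smooth centered Gaussian fields $f$ of unit variance. We assume that $\E(df\otimes df)$ is a Riemannian metric, of volume $V\to\infty$, and we always use this metric. We allow two cases.
\begin{itemize}
\item $\varkappa=1$, and $\delta(x,y)=\dist(x,y)$.
\item $\varkappa=1/2$, there is a smooth involution $x\mapsto-x$ with $f(-x)=-f(x)$, and $\delta(x,y)=\min_\pm\dist(\pm x,y)$.
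\end{itemize}
The sequence is \emph{admissible} if there are $\gamma>0$ and a smooth isotropic covariance $\rho(|a-b|)$ on $\R^d$, with $\rho(t)\to0$ as $t\to\infty$, such that the following hold.
\begin{enumerate}
\item[(A1)] For each $T$ and $j$, and all large $n$, the maps $\exp_y$ are injective on the ball of radius $T$. On that ball, uniformly in $y$ and in the $C^j$ norm,
\[
\E f(\exp_ya)f(\exp_yb)=\rho(|a-b|)+O(V^{-\gamma}).
\]
\item[(A2)] Balls of radius $T$ have volume at most $CT^d$, with $C$ independent of $T$. The covariance between covariant derivatives of $f$ of order at most two at $x$ and at $y$ is $O((1+\delta(x,y))^{-\gamma})$.
\end{enumerate}
By (A1), the metric is Euclidean up to $O(V^{-\gamma})$, with all derivatives, on balls of fixed radius.

\begin{lemma}
Spherical harmonics of degrees of a fixed parity, and band-limited random waves, form admissible sequences.
\end{lemma}

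\begin{proof}
For harmonics we use two classical facts \cite{AH}, \cite[Theorem 7.32.2]{Sz}. For $0\le\phi\le\pi/2$,
\[
P_{n,d}(\cos\phi)=\E(\cos\phi+i\xi\sin\phi)^n,\qquad|P_{n,d}(\cos\phi)|\le C(1+n\phi)^{-(d-1)/2},
\]
where $\xi$ is a coordinate of a uniform point of $S^{d-1}$. The first gives (A1) in $C^0$ with error $O(1/n)$. The second gives (A2) for the covariance itself. In the induced metric the covariance satisfies $(\Delta+d)K=0$ in each variable. Interior elliptic estimates therefore bound all its derivatives, and give (A2). Interpolation then gives (A1) with error $O(n^{-1/2})$.

For random waves we use H\"ormander's local Weyl law \cite{H}, as recorded in \cite[Section 3]{FYA}. In terms of the original distance $d_g$, it says that
\[
\frac{(2\pi)^d}{\omega_dn^d}K_n(x,y)=\Gamma(\tfrac d2+1)(2/u)^{d/2}J_{d/2}(u)+O(1/n),\qquad u=nd_g(x,y),
\]
on a fixed neighborhood of the diagonal, and that the left side is $O(1/n)$ elsewhere. Each derivative of the error costs a factor $n$. So, at scale $1/n$, the induced metric agrees with $n^2g/(d+2)$ up to a relative error $O(1/n)$, with all derivatives. Both (A1) and (A2) follow.
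\end{proof}

\subsection{Some basic facts}
Write $L=\log V$. Throughout, $n$ is large. The constants $c,C>0$ may depend on the admissible sequence and on fixed auxiliary parameters, but never on $n$ or $k$. We say that a random vector in $\R^k$ has \emph{variance} $s^2$ if its coordinates are independent $N(0,s^2/k)$, and we normalize covariances in the same way.

Put $\psi_1(z)=\psi(\min(z,1))$. If $X$ has variance one, then $|X|$ has density $c_k\psi(z)^k/z$ with $c_k\asymp\sqrt k$, and
\begin{equation}\label{chi}
\P\{|X|\le z\}\le\psi_1(z)^k,\qquad\sup_{x\in\R^k}\P\{|X-x|\le z\}\le(\sqrt e\,z)^k .
\end{equation}

\begin{lemma}\label{good}
Let $G$ be the event that $|\nabla^jF|\le L$ on $M$ for $0\le j\le3$. Then $\P(G^c)\le e^{-cL^2}$.
\end{lemma}

\begin{proof}
By (A1) and Sobolev's inequality, the supremum of $|\nabla^jF|$ over a unit ball has mean at most $C$. It is a supremum of centered Gaussian variables of bounded variance. Apply Gaussian concentration, and cover $M$ by $CV$ unit balls.
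\end{proof}

\begin{lemma}\label{dens}
Consider two Gaussian laws for a fixed number of vectors in $\R^k$, with covariance matrices $\Sigma\ge cI$ and $\Sigma'$. If $\eta=\|\Sigma-\Sigma'\|$ is small, then the ratio of their densities is $\exp(O(k\eta(1+T^2)))$ on the set where all the vectors have norm at most $T$.
\end{lemma}

\begin{proof}
Up to a common factor, the density is $(\det\Sigma)^{-k/2}\exp(-\frac k2\operatorname{tr}\Sigma^{-1}\Gamma)$, where $\Gamma$ is the Gram matrix of the vectors.
\end{proof}

For the limiting field on $\R^d$, isotropy shows that the variables
\begin{equation}\label{jets}
\partial_1f,\dots,\partial_df;\qquad\partial_1^2f;\qquad\partial_1\partial_2f,\dots,\partial_1\partial_df
\end{equation}
are independent. The three groups have variances $1$, $r_0^{-2}$ and $r_0^{-2}/3$. Since $\E f\partial_1^2f=-1$, we have $r_0\le1$. The support of the spectral measure contains a sphere $\{|\omega|=\text{const}>0\}$.

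Call $f(x)$ and $\partial_ef(y)$, $|e|=1$, the \emph{elementary variables}, with labels $x$ and $(y,e)$. They change sign under $e\mapsto-e$, and under the involution if there is one. For two elementary variables of the same kind, let $\Delta$ be the distance between their labels modulo these symmetries. For variables of different kinds, let $\Delta=1$.

\begin{lemma}\label{nondeg}
Any two elementary variables satisfy $1-|\Cov(\xi,\xi')|\ge c\min(\Delta^2,1)$.
\end{lemma}

\begin{proof}
If the base points are at large $\delta$-distance, use (A2). If $\Delta$ is small, note that by (A1) and \eqref{jets} the maps from labels to $L^2(\P)$ have uniformly injective differentials and bounded second derivatives. In the remaining range use (A1) and compactness. Indeed, the limiting variables correspond to the functions $e^{i\langle a,\omega\rangle}$ and $i\langle e,\omega\rangle e^{i\langle a,\omega\rangle}$. Two of these agree up to sign on a sphere only if their labels agree up to $e\mapsto-e$.
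\end{proof}

In particular, $f(x)-f(y)$ is nondegenerate for $x\ne y$. Since $k>2d$, Bulinskaya's lemma \cite[Lemma 11.2.10]{AT} shows that $F(x)-F(y)$ and $\partial_eF(y)$ almost surely never vanish. Thus $F$ is an embedding.

\section{The critical radius of $F(M)$}\label{cr}

Let $P_y^\perp$ be the projection onto the normal space at $F(y)$. Federer's formula \cite[Theorem 4.18]{Fe} is
\begin{equation}\label{federer}
r_{n,k}=\inf_{x\ne y}\frac{|F(x)-F(y)|^2}{2|P_y^\perp(F(x)-F(y))|}.
\end{equation}
A pair $x\ne y$ is a \emph{double normal} if $F(x)-F(y)$ is normal to $F(M)$ at both ends. Its \emph{length} is $|F(x)-F(y)|$. The \emph{curvature} at a unit tangent vector $(y,e)$ is
\[
|P_y^\perp h|/|w|^2,\qquad w=\partial_eF(y),\quad h=\nabla^2F(y)(e,e).
\]
The reach of a compact smooth submanifold is attained either by a double normal or by curvature \cite[Theorem 3.4]{Aa}. Together with \eqref{federer}, this gives
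\begin{equation}\label{dich}
r_{n,k}\le r\iff
\begin{array}{l}\text{some double normal has length at most $2r$,}\\ \text{or the curvature is somewhere at least $1/r$.}\end{array}
\end{equation}

We bound the probabilities of these events by a \emph{volume argument}. Suppose that on $G$ the existence of a configuration forces a relaxed condition to hold on a ball of radius $\eta$ in a $q$-dimensional parameter space. Then the probability that $G$ holds and the configuration exists is at most $C\eta^{-q}$ times the integral of the probability of the relaxed condition. In this section $0<r\le1$.

\begin{lemma}\label{pairs}
Let $\Omega\subset M\times M$, and let $\Omega'$ be its $r/L^2$-neighborhood. Suppose that $f(x)-f(y)$ has variance at least $\nu^2$ on $\Omega'$. Then
\[
\P\Big\{G,\ \exists(x,y)\in\Omega:|F(x)-F(y)|\le2r\Big\}\le L^Cr^{-2d}\vol(\Omega')\,\psi_1\Big(\frac{2r(1+C/L)}{\nu}\Big)^k .
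\]
\end{lemma}

\begin{proof}
Use the volume argument with $\eta=r/L^2$, and \eqref{chi}.
\end{proof}

For nearby points we must also use normality. Every pair with $\delta\le T$ has the form $(\pm x,y)$, where $x=\exp_y(te)$ and $0\le t\le T$. The sign $-$ occurs only if $\varkappa=1/2$. Let $\nu^2$ be the variance of $\pm f(x)-f(y)$, and put
\[
u=\frac{\pm F(x)-F(y)}\nu,\qquad\theta=\sqrt{1-\Cov(u,w)^2},\qquad\sigma=\theta\nu .
\]
For bounded $t$, the functions $\nu,\theta,\sigma$ of $(y,e,t)$ converge uniformly to $\nu_\pm,\theta_\pm,\sigma_\pm$. These limits are positive, because $\pm e^{it\omega_1}-1$ is not a multiple of $\omega_1$ on a sphere. For the sign $+$, Taylor's formula along the geodesic and (A1) show that $\nu/t$ and $\sigma/t^2$ also converge uniformly, and that
\begin{equation}\label{smallt}
\nu_+(t)\sim t,\qquad\theta_+(t)\sim t/(2r_0)\qquad(t\to0).
\end{equation}
So, for bounded $t$, we have $\nu\asymp\theta\asymp t$ for the sign $+$, and $\nu\asymp\theta\asymp1$ for the sign $-$.

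\begin{lemma}\label{short}
Fix $T>0$ and a sign. The probability that $G$ holds and there is a double normal of this sign with $t\le T$ and length at most $2r$ is at most
\[
L^C\sqrt k\,e^{Ck/L}\,V\sup_{y,e}\int_0^{2T}\big(\theta\,\psi_1(2r/\sigma)\big)^m\,dt .
\]
\end{lemma}

\begin{proof}
On $G$, both $u$ and $w$ are $CL$-Lipschitz in $(y,e,t)$. For the sign $+$, this is because $u$ is $t/\nu$ times the average of the derivative of $F$ along the geodesic. The same representation gives $u=(t/\nu)w+O(Lt)$.

At a double normal $u\perp w$, and hence $|u|,|w|\le CL\theta$, for either sign. Move $(y,e,t)$ by at most $|u|/L^4$. Then $|u|$ and $\nu$ change by factors $1+O(L^{-3})$, the direction $\hat u=u/|u|$ changes by $O(L^{-3})$, and $w$ changes by $O(\theta/L^2)$. Throughout this ball, therefore,
\[
\nu|u|\le2r(1+CL^{-3}),\qquad|\langle w,\hat u\rangle|\le\theta/L .
\]
Call this condition $E$. The integral of $|u|^{-2d}\mathbf 1_E$ over the ball is at least $L^{-C}$. So the probability in question is at most
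\[
L^C\int\E\big[|u|^{-2d}\mathbf 1_E\big]\,dy\,de\,dt,
\]
where $0<t<2T$.

Given $u$ with $|u|=a$, the variable $\langle w,\hat u\rangle$ is normal, with mean $\pm a\sqrt{1-\theta^2}$ and variance $\theta^2/k$. We use the Gaussian tail bound, and the inequality $(z-1/L)_+^2\ge(1-1/L)z^2-1/L$. The expectation is then at most
\[
C\sqrt k\int_0^{2r(1+CL^{-3})/\nu}a^{m-1}\exp\Big\{\frac k2\Big(1+\frac1L-\Big(1-\frac1L\Big)\frac{a^2}{\theta^2}\Big)\Big\}\,da .
\]
The substitution $z=\sqrt{1-1/L}\,a/\theta$ bounds this by
\[
C\sqrt k\,e^{Ck/L}\theta^m\int_0^{2r/\sigma}\psi(z)^{m-1}e^{(2d+1)(1-z^2)/2}\,dz .
\]
The last integral is at most $C\psi_1(2r/\sigma)^m$.
\end{proof}

From now on put $D=V^{1/(2d)}$.

\begin{corollary}\label{near}
Let $k\le L$ and $V^{-3}\le r\le1/2$. The probability that $G$ holds and there is a double normal with $\delta<D$ and length at most $2r$ is at most
\[
L^CV(0.6\,r/c_*)^p+L^CV^{3/2}(Cr)^m .
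\]
\end{corollary}

\begin{proof}
We have $\theta\psi_1(2r/\sigma)\le\min(\theta,2\sqrt e\,r/\nu)$. Take the sign $+$ and $T$ small. Since $\sqrt e/r_0=(2/3)^{3/2}/c_*<0.6/c_*$, \eqref{smallt} shows that the square of this minimum is at most $0.6\,r/c_*$ for $t\le2T$. The minimum is also at most $C\min(t,r/t)$, whose integral is at most $CrL$. So Lemma \ref{short} gives the first term.

The remaining pairs have a neighborhood of volume $O(VD^d)$ on which the variance is bounded below, by Lemma \ref{nondeg}. Lemma \ref{pairs} gives the second term.
\end{proof}

\begin{lemma}\label{curv}
The probability that $G$ holds and the curvature is somewhere at least $1/r$ is at most
\[
L^CV\sup_{y,e}\E\Big[|w|^{1-2d};\ |w|^2\le r(1+1/L)(|h|+1/L)\Big].
\]
Here $w$ and $h$ are independent, with variances $1$ and $r_0^{-2}+o(1)$.
\end{lemma}

\begin{proof}
At such a point $|w|^2\le r|h|$. On $G$, the displayed inequality then holds on the ball of radius $|w|/L^4$ in the unit tangent bundle, which has dimension $2d-1$. Argue as in Lemma \ref{short}. Independence holds because the derivative of $f$ along a geodesic has constant variance.
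\end{proof}

\section{Proof of Theorem \ref{law} and Corollary \ref{cor}}\label{pf1}

By monotonicity, it suffices to fix $\mu>0$, take $r=r_n$ with $\Lambda(r)\to\mu$, and show that $\P\{r_{n,k}>r\}\to e^{-\mu}$. By \eqref{stirling},
\begin{equation}\label{size}
V^2r^m\le C^k,\qquad Vr^p\le C^k,\qquad r\ge cV^{-2}.
\end{equation}
Since $k\log L=o(L)$, we have $L^{Ck}=V^{o(1)}$, and $r$ is eventually smaller than any fixed negative power of $L$.

\subsection{Two kinds of small minima}
We treat the two alternatives in \eqref{dich} together. For each we specify a parameter space $Z$ of dimension $q$, a map $v:Z\to\R^k$, a threshold $b_r(z)$, and a scale $\ell$.

\smallskip
\emph{Type 1.} Here $Z=\{(x,y):\delta(x,y)\ge D\}$, $q=2d$, $v=F(x)-F(y)$, and $b_r=\ell=2r$. The \emph{base points} are $x$ and $y$.

\emph{Type 2.} Here $Z$ is the unit tangent bundle with its Sasaki metric, $q=2d-1$, and $v=\partial_eF(y)$. Let $H$ be the distance from $h$ to $dF_y(e^\perp)$, and put $b_r=\sqrt{rH}$ and $\ell=\sqrt{rL}$. The base point is $y$.
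\smallskip

In both cases $b_r\le\ell$ on $G$, and \eqref{size} gives
\begin{equation}\label{size2}
\vol(Z)\,\ell^{k-q}\le L^{Ck}.
\end{equation}
Let $Q(z)$ be the $k\times q$ matrix of $dv$ in an orthonormal frame, and let $\sm(z)$ be its least singular value. For type 2, in a frame $e=e_1,\dots,e_d$, its columns are $\partial_{e_i}F$ for $i\ge2$, then $h$, then $\nabla^2F(e,e_i)$ for $i\ge2$. In particular, $H\ge\sm$.

A \emph{trap at level $r$} is a critical point of $|v|^2$ at which $|v|\le b_r$. A trap of type 1 is a double normal of length at most $2r$. At a trap of type 2, $v$ is orthogonal to all columns of $Q$. Hence $|P_y^\perp h|=H$, and the curvature is at least $1/r$. So \emph{any trap forces $r_{n,k}\le r$}.

A group of order $2/\varkappa$ acts freely and isometrically on $Z$, and preserves traps. It is generated by the exchange of $x$ and $y$, or by $e\mapsto-e$, together with the involution of $M$ if there is one. We shall count orbits of traps.

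Call a tuple of points of either type \emph{$D$-separated} if all their base points are at mutual $\delta$-distance at least $D$. For a $D/2$-separated tuple of fixed length, (A1) and (A2) show that the covariance matrix of the vectors $v(z_i)$ and the columns of the $Q(z_i)$ is within $V^{-c}$ of a diagonal matrix. We call the corresponding independent law the \emph{model}. For type 1, $v$ has model variance $2$ and the columns have variance $1$. For type 2, the variances are those of \eqref{jets}. By Lemma \ref{dens}, the true and model densities have ratio $1+o(1)$ wherever all norms are $O(L)$.

If $\sm\le\tau$, then some column of $Q$ lies within $\sqrt q\,\tau$ of the span of the others. Since $k-q+1\ge k/(2d+1)$, it follows that in the model
\begin{equation}\label{sing}
\P\{\sm\le\tau\}\le C^k\tau^{k-q+1}.
\end{equation}
Take $\tau=L^{-C_0}$. The volume argument with radius $\ell/L$, together with \eqref{chi}, \eqref{size2} and \eqref{sing}, gives
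\begin{equation}\label{irreg}
\P\{G,\ \exists z:\ |v(z)|\le\ell,\ \sm(z)\le2\tau\}\le L^{Ck}\tau^{k-q+1}\longrightarrow0,
\end{equation}
once $C_0$ is large enough. We fix such a $C_0$, and call a trap \emph{regular} if $\sm\ge\tau$ there.

Where $\sm>0$, write $v=Q\zeta+v^\perp$ with $Q^{\mathsf T}v^\perp=0$.

\begin{lemma}\label{newton}
Suppose that $G$ holds, $\sm(z)\ge\tau/4$ and $|v(z)|\le CL\ell$. Then $|v|^2$ has exactly one critical point $z_0$ within distance $\varrho=c\tau^2/L^2$ of $z$, and it minimizes $|v|$ on that ball. Moreover,
\[
\dist(z,z_0)=|\zeta(z)|+O(L^C\ell^2),\qquad|v(z_0)|=|v^\perp(z)|+O(L^C\ell^2).
\]
\end{lemma}

\begin{proof}
Work in normal coordinates at $z$, in which the first two derivatives of $v$ are $O(L)$. The Hessian of $|v|^2/2$ is $Q^{\mathsf T}Q+\langle v,d^2v\rangle$. On the ball of radius $\varrho$, the first term is at least $\tau^2/64$, and the second is $O(L^2(\ell+\varrho))$. So the Hessian is at least $\tau^2/128$ there, if $c$ is small.

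We have $|\zeta(z)|\le L^C\ell$. At the point $-\zeta(z)$, the value of $v$ is $v^\perp(z)+O(L^C\ell^2)$, and its differential is $Q(z)+O(L^C\ell)$. The gradient of $|v|^2$ there is thus $O(L^C\ell^2)$. By uniform convexity, there is a unique critical point, and it lies within $L^C\ell^2$ of $-\zeta(z)$.
\end{proof}

Between $z$ and $z_0$, both $\sm$ and $H$ change by factors $1+O(L^C\ell)$. We put $\epsilon_n=L^{C_1}\sqrt r$, with $C_1$ large enough to absorb these relative errors and those of the lemma. Note that $k\epsilon_n\to0$. The lemma also shows that, on $G$, distinct regular traps are at least $\varrho$ apart.

\subsection{Separated traps}
Let $N_j$ be the number of ordered $D$-separated $j$-tuples of orbits of regular traps at level $r$.

\begin{lemma}\label{moments}
For each fixed $j$, $\E[N_j;G]\to\mu^j$.
\end{lemma}

\begin{proof}
For each type, define
\[
U^\pm=\{z:\ |\zeta|\le\ell,\ \ |v^\perp|\le b_{r(1\pm\epsilon_n)},\ \ \sm\ge2^{\mp1}\tau\}.
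\]
Suppose that $G$ holds. By Lemma \ref{newton}, $U^+$ contains the disjoint balls of radius $\ell(1-\epsilon_n)$ about the regular traps. Likewise, $U^-$ is covered by the balls of radius $\ell(1+\epsilon_n)$ about them. At the boundary of the separation condition, these statements hold after changing $D$ to $D\mp1$.

Consequently, up to factors $1+o(1)$, $N_j$ lies between the normalized volumes of the $(D+1)$-separated $j$-tuples in $U^-$ and of the $(D-1)$-separated $j$-tuples in $U^+$. Here the measure on each factor is divided by $(2/\varkappa)\omega_q\ell^q$, and we sum over the types.

We compute the expected volumes in the model. Let $J=\sqrt{\det Q^{\mathsf T}Q}$. Given $Q$, the allowed values of $v$ form a set of volume
\[
J\,\omega_q\ell^q\,\omega_{k-q}\,b_{r(1\pm\epsilon_n)}^{\,k-q}.
\]
If $|Q|=O(L)$, then $k|v|^2\to0$ on this set. The density of $v$ there is then $1+o(1)$ times its value $\phi_0$ at the origin. This value is $(k/4\pi)^{k/2}$ for type 1 and $(k/2\pi)^{k/2}$ for type 2.

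The $L^2$ norm of $Jb_r^{k-q}$ is at most $C^k$ times its mean. So, by Cauchy--Schwarz and \eqref{sing}, the restrictions on $\sm$ and $|Q|$ change that mean by a factor $1+o(1)$. Each type therefore contributes
\begin{equation}\label{intensity}
(1+o(1))\,\frac\varkappa2\vol(Z)\,\phi_0\,\omega_{k-q}\,\E\big[Jb_r^{k-q}\big].
\end{equation}

By Gram--Schmidt, $J$ is a product of independent scaled $\chi$ variables with $k,\dots,k-q+1$ degrees of freedom. For type 1, $\E J=j_{2d}$ and $\vol(Z)\sim V^2$, so \eqref{intensity} is asymptotic to $\varkappa A_kV^2r^m$. For type 2, $H=\chi_{k-d+1}/(r_0\sqrt k)$ is the $d$-th factor of $J$. Hence
\[
\E[JH^p]=\frac{j_{2d-1}}{3^{(d-1)/2}r_0^{\,d+p}}\Big(\frac2k\Big)^{p/2}\frac{\Gamma(\frac{k-d+2+p}2)}{\Gamma(\frac{k-d+2}2)} .
\]
Since $\vol(Z)=s_{d-1}V$, \eqref{intensity} is asymptotic to $\varkappa B_kVr^p$.

In the model, different members of a tuple are independent. By (A2), the separated tuples fill a proportion $1-o(1)$ of all tuples. Finally, the error caused by $G^c$ and by norms exceeding $CL$ is at most $V^Ce^{-cL^2}=o(1)$. Thus $\E[N_j;G]=\Lambda(r)^j+o(1)$.
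\end{proof}

\subsection{Traps do not cluster}
Let $Y_j$ count the tuples $(z_1,\dots,z_j,z')$ of regular traps in distinct orbits such that $(z_1,\dots,z_j)$ is $D$-separated, but the whole tuple is not.

\begin{lemma}\label{cluster}
For each fixed $j$, $\E[Y_j;G]\to0$.
\end{lemma}

\begin{proof}
Move each member of such a tuple by at most $\ell/L$, with $\ell$ the scale of its type. On $G$, different tuples give disjoint sets of perturbations, and $|v|\le C\ell$ at each perturbed point. The perturbed $z'$ is at least $\varrho/2$ from the orbits of the perturbed $z_i$.

Let $X(z)$ denote $f(x)-f(y)$ or $\partial_ef(y)$, according to the type of $z$. We claim that for any deterministic tuple with this geometry,
\begin{equation}\label{condvar}
\operatorname{Var}\big(X(z')\mid X(z_1),\dots,X(z_j)\big)\ge c\varrho^2 .
\end{equation}
In proving this we may ignore covariance errors of size $V^{-c}$. The elementary variables $\xi_a$ that occur in the $X(z_i)$ are then orthonormal. So are the one or two elementary variables that occur in $X(z')$. Each of the latter is correlated with at most one $\xi_a$, say with coefficient $\alpha_l$, and two of them cannot be correlated with the same $\xi_a$. The variance of $X(z')$ given all the $\xi_a$ is therefore $\sum_l(1-\alpha_l^2)$.

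By Lemma \ref{nondeg}, this proves \eqref{condvar} unless every label of $z'$ lies within $\varrho/10$ of a label of some $\xi_a$, modulo symmetries. For type 2 that would put $z'$ too close to the orbit of some $z_i$. For type 1 it means that $X(z')$ is within $O(\varrho)$ of some $\pm\xi_a\pm\xi_b$. This combination is not $\pm X(z_i)$, again because $z'$ is not close to the orbit of $z_i$. Its distance from the span of the $X(z_i)$ is then at least $1$. This proves \eqref{condvar}.

By \eqref{condvar} and \eqref{chi}, the probability that $|v|\le C\ell$ at all $j+1$ points is at most $L^{Ck}\prod\ell^k$. One base point of $z'$ is within $\delta$-distance $D+1$ of a base point of some $z_i$. So the possible tuples have volume at most $C(D^d/V)\prod\vol(Z)$. Using \eqref{size2}, we obtain
\[
\E[Y_j;G]\le L^{Ck}\frac{D^d}V\prod\big(\vol(Z)\ell^{k-q}\big)=V^{-1/2+o(1)}.\qedhere
\]
\end{proof}

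\subsection{Conclusion of the proofs}
Let $N=N_1$ be the number of orbits of regular traps. Let $N^\circ$ count those orbits that form a $D$-separated pair with every other one. With $(\cdot)_j$ denoting the falling factorial,
\[
N_j-Y_j\le(N^\circ)_j\le N_j,\qquad0\le N-N^\circ\le Y_1 .
\]
By Lemmas \ref{moments} and \ref{cluster}, the factorial moments of $N^\circ\mathbf 1_G$ tend to $\mu^j$. Hence $N$ converges in law to a Poisson variable of mean $\mu$. Since a trap forces $r_{n,k}\le r$,
\[
\liminf\P\{r_{n,k}\le r\}\ge1-e^{-\mu}.
\]

For the converse, we first check that the bound in Corollary \ref{near} tends to zero. By \eqref{size}, its second term is at most $V^{-1/2+o(1)}$. If $k\le L^{0.4}$, its first term is at most $L^CC^kV^{-1/m}\to0$, again by \eqref{size}. If $k>L^{0.4}$, the first term is at most $L^C(0.6)^pe^{o(k)}\to0$, by \eqref{stirling} and the bound $B_kVr^p\le C$.

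Now suppose that $r_{n,k}\le r$. By \eqref{dich}, outside an event of probability $o(1)$, there is either a trap of type 1 or a point $z=(y,e)$ of curvature at least $1/r$. At such a point $|v|^2\le r|P_y^\perp h|\le rH$. By \eqref{irreg}, we may assume in both cases that $\sm>2\tau$. In the second case Lemma \ref{newton} gives a regular trap at level $r(1+\epsilon_n)$. Since $\Lambda(r(1+\epsilon_n))\to\mu$, the Poisson limit applies at that level too. Hence $\limsup\P\{r_{n,k}\le r\}\le1-e^{-\mu}$, and Theorem \ref{law} is proved.

For Corollary \ref{cor}, let $r_1$ and $r_2$ be the values of $r$ at which the first and the second term of $\Lambda$, respectively, equal $\mu$. By \eqref{stirling},
\[
\log\frac{r_1}{r_2}=\frac12\log\frac{27}{16r_0^2}-\frac{2L}{m(m+1)}+e_k,
\]
where $e_k$ is bounded and tends to zero as $k\to\infty$. If $k\le(1-\epsilon)k_*$, then $(r_1/r_2)^p\to0$, so $\Lambda(r_1)\to\mu$. If $k\ge(1+\epsilon)k_*$, then $(r_2/r_1)^m\to0$, so $\Lambda(r_2)\to\mu$. \qed

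\section{Proof of Theorem \ref{large}}\label{pf2}

In this section $k/\sqrt L\to\infty$. Hence the factors $L^C$, $k^C$ and $V^{C/k}$ are all $e^{o(k)}$. We shall use the identity
\begin{equation}\label{cstar}
\frac e{r_0}\max_{z>0}z\psi(z)^2=\frac1{c_*},
\end{equation}
in which the maximum is attained at $z=\sqrt{3/2}$.

\subsection{Lower bounds}
For (i), take $r=(1-\epsilon)c_*V^{-2/k}$. In Lemma \ref{curv}, bound the density of $|w|$ by $C\sqrt k\,e^{k/2}z^{k-1}$ and integrate. By Laplace's method and \eqref{cstar}, the probability of curvature at least $1/r$ is at most
\[
Ve^{k/2+o(k)}r^p\,\E(|h|+1/L)^p=e^{o(k)}V(r/c_*)^p=e^{o(k)}(1-\epsilon)^p,
\]
apart from $\P(G^c)$. This tends to zero, as does the bound in Corollary \ref{near}. For pairs with $\delta\ge D$, Lemma \ref{pairs} gives
\[
e^{o(k)}V^2(\sqrt{2e}\,r)^k\le e^{o(k)}(\sqrt{2e}\,c_*)^k .
\]
This tends to zero too, since $r_0\le1$. By \eqref{dich}, $\P\{r_{n,k}\le r\}\to0$.

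For (ii), fix $0<r<R(\beta)$, and note that $V=e^{\beta k+o(k)}$. There are three contributions.

Since $r<R^{\rm far}(\beta)$, we have $\psi_1(\sqrt2\,r)<e^{-2\beta}$. By (A2), we can fix $T$ so large that the bound of Lemma \ref{pairs} for the pairs with $\delta\ge T$ is at most $e^{-ck}$.

Since $r<R^\pm(\beta)$, the function $\theta_\pm\psi_1(2r/\sigma_\pm)$ is everywhere less than $e^{-\beta}$. It is continuous on $[0,2T]$, with value zero at $t=0$ for the sign $+$. By uniform convergence, the bound of Lemma \ref{short} is also at most $e^{-ck}$.

Since $r<R^{\rm curv}(\beta)$, the event in Lemma \ref{curv} forces $\psi(z_1)\psi(z_2)\le e^{-\beta-c}$, where $z_1=|w|$ and $z_2$ is $|h|$ divided by its standard deviation. The expectation there is thus at most
\[
Ck\,e^{-(\beta+c)m}\int_0^\infty\!\!\int_0^\infty z_1^{-2d}z_2^{-1}\psi(z_1)^{2d}\psi(z_2)^{2d}\,dz_1\,dz_2,
\]
and the integral is finite. By \eqref{dich}, again $\P\{r_{n,k}\le r\}\to0$.

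\subsection{Upper bounds}
By (A2), we can choose points $y_1,\dots,y_N$ at mutual $\delta$-distance at least $L^{2/\gamma}$, with $N\ge V/L^C$. Suppose that $k=O(L)$. Consider events, one for each $i$, that involve a fixed nondegenerate family of values and derivatives of $F$ near $y_i$, and that confine these vectors to a fixed ball. By Lemma \ref{dens}, the joint probability of any two of them is $1+o(1)$ times the product of their probabilities. By Chebyshev's inequality, if the sum of their probabilities tends to infinity, then one of them occurs with probability tending to one.

For (i), take $r=(1+\epsilon)c_*V^{-2/k}$, $z=\sqrt{3/2}$ and $a^2=rz/r_0$. Fix a unit vector at $y_i$. Require that $|w|\le a$, that $|P_{y_i}^\perp h|\ge z/r_0$, and that $|\nabla F|,|h|\le C$. The curvature is then at least $1/r$. By \eqref{jets}, Lemma \ref{dens} and \eqref{cstar}, this event has probability
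\[
e^{o(k)}\big(a\sqrt e\,\psi(z)\big)^k=e^{o(k)}(r/c_*)^{k/2}=e^{o(k)}(1+\epsilon)^{k/2}/V .
\]
These probabilities sum to a quantity tending to infinity, which proves (i).

For (ii), consider a family of $q$ Gaussian vectors near $y_i$ with limiting covariance $\Sigma>0$. By Cram\'er's theorem \cite{DZ} and Lemma \ref{dens}, their Gram matrix lies in a given neighborhood of $\Gamma>0$ with probability at least $e^{-kI(\Gamma)-o(k)}$, where
\[
I(\Gamma)=\tfrac12\big(\operatorname{tr}\Sigma^{-1}\Gamma-\log\det\Sigma^{-1}\Gamma-q\big).
\]
The function $I$ is convex and vanishes only at $\Sigma$. If $I(\Gamma)\le\beta$, it follows that, with probability tending to one, the Gram matrix lies in the given neighborhood for some $i$. For $\beta>0$, move $\Gamma$ slightly toward $\Sigma$ and use the first paragraph. For $\beta=0$, use the law of large numbers at one point.

We apply this twice. For the vectors $(\partial_1F,\dots,\partial_dF,h)$, take
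\[
\Gamma=\operatorname{diag}(z_1^2,1,\dots,1,z_2^2/r_0^2).
\]
Then $e^{-I(\Gamma)}=\psi(z_1)\psi(z_2)$, and the reciprocal of the curvature is $r_0z_1^2/z_2$. For the vectors $(\pm F(x)-F(y_i),\partial_1F,\dots,\partial_dF)$, with $x=\exp_{y_i}(te_1)$, take
\[
\Gamma=\operatorname{diag}(\sigma_\pm^2z^2,\theta_\pm^2,1,\dots,1).
\]
Then $e^{-I(\Gamma)}=\theta_\pm\psi(z)$, and the quotient in \eqref{federer} is $\sigma_\pm z/2$. Both quantities depend continuously on the Gram matrix. This gives the upper bounds $R^{\rm curv}(\beta)$ and $R^\pm(\beta)$.

It remains to obtain $R^{\rm far}(\beta)$. For $\beta=0$, apply the law of large numbers and \eqref{federer} to $y_1,y_2$. For $\beta>0$, fix $z<1$ with $\psi(z)>e^{-2\beta}$, and put $s=(1+z^2)/2$. For $i<j$, let $E_{ij}$ be the event that
\begin{itemize}
\item $|F(y_i)|^2$ and $|F(y_j)|^2$ are within $\epsilon$ of $s$;
\item the cosine of the angle between $F(y_i)$ and $F(y_j)$ is within $\epsilon$ of $(1-z^2)/(1+z^2)$;
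\item $|\nabla F(y_j)|\le C$, and the tangential component of $F(y_i)-F(y_j)$ at $F(y_j)$ has norm at most $\epsilon$.
\end{itemize}
On $E_{ij}$, \eqref{federer} gives $r_{n,k}\le z/\sqrt2+O(\epsilon)$.

By Lemma \ref{dens}, up to factors $1+o(1)$ we may treat any four of the points as independent. Let $\pi_1$ be the probability of one norm condition, and $\pi_2$ that of the angle condition. The last condition has conditional probability $1-o(1)$. So $\P(E_{ij})\sim\pi_1^2\pi_2$. The prescribed Gram matrix of $F(y_i),F(y_j)$ has eigenvalues $1$ and $z^2$. Cram\'er's theorem and convexity of the rate function therefore give
\[
\pi_1^2\pi_2\ge e^{-o(k)}\psi(z)^k,\qquad\pi_1\ge e^{-o(k)}\psi(\sqrt s)^k\ge e^{-o(k)}\psi(z)^{k/2}.
\]
Thus $N^2\pi_1^2\pi_2\to\infty$ and $N\pi_1\to\infty$. By rotation invariance, two events sharing one index have joint probability at most $(1+o(1))\pi_1^3\pi_2^2$. The variance of $\sum\mathbf 1_{E_{ij}}$, divided by its squared mean, is hence at most
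\[
o(1)+\frac C{N\pi_1}+\frac C{N^2\pi_1^2\pi_2}\longrightarrow0 .
\]
So some $E_{ij}$ occurs with probability tending to one. Letting $\epsilon\to0$ and $z/\sqrt2\downarrow R^{\rm far}(\beta)$ completes the proof. \qed

\section{Some closing comments}\label{end}

We have found the size of the critical radius for all $k$, but its fluctuations only for $k=o(\log V/\log\log V)$. When $k\asymp\log V$ it is natural to expect Gumbel fluctuations of order $1/k$. We have not proved this.

Conditions (A1) and (A2) require polynomial error terms. The local Weyl law does not supply these for spectral windows of bounded width on a general manifold. Such windows, which are the subject of the other question in \cite[Section 7]{FA}, are therefore not covered by our examples.

Finally, our results concern randomly chosen harmonics. They leave open how large the critical radius can be when $k$ harmonics of degree $n$, of given total $L^2$ norm, are chosen optimally.

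\end{document}
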